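# Semisimple pre-Tannakian categories of arbitrary growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof asked how fast the length of $X^{\otimes n}$ can grow for an object $X$ of a pre-Tannakian category. We show that there is no bound, over any field, even when the category is semisimple and $X$ is simple. We also determine the possible fast growth rates. Above $n^{n^2}$, supermultiplicativity is the only constraint, up to linear rescaling of $n$. Every sufficiently fast-growing function is realized asymptotically. The same construction gives a finitely generated pre-Tannakian category with a tensor subcategory that is not finitely generated.

## 1. Introduction

A *pre-Tannakian category* over a field $k$ is a $k$-linear abelian rigid symmetric monoidal category with bilinear tensor product, objects of finite length, finite-dimensional Hom spaces, and $\operatorname{End}(\mathbf 1)=k$. A *tensor subcategory* is a full subcategory containing $\mathbf 1$ and closed under finite sums, subquotients, tensor products and duals. An object *generates* the category if no proper tensor subcategory contains it. The *profile* of an object $X$ is
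$$\varphi_X(n)=\operatorname{length}(X^{\otimes n}).$$
Snowden [S, Question 1.1], following Etingof, asks how fast $\varphi_X$ can grow. He observes that either there is an unknown fundamental constraint, or there are categories of arbitrary growth.

### Previous results

- In characteristic $0$, over an algebraically closed field, at most exponential growth characterizes super-Tannakian categories (Deligne [D1]).
- The interpolation categories of Deligne–Milne [DM] and Deligne [D2] have growth $\exp(\Theta(n\log n))$. Knop's categories [Kn] reach $\exp(\Theta(n^2))$.
- Harman and Snowden [HS] constructed tensor categories from measures on oligomorphic groups. Their Delannoy category was the first semisimple example of superexponential growth in positive characteristic. Recent tree-like examples [CR] come from finite relational languages, so they grow at most like the exponential of a polynomial.
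- Snowden [S] obtained growth roughly $\exp(\exp(n\log n))$ in characteristic $0$. Kriz [K2] combined his method with quantum Delannoy categories to reach roughly $\exp(\exp(cn^2))$. This is the fastest previous growth that I know of.
- Kriz [K1] constructed *non-abelian* rigid categories of arbitrary growth. They have nilpotent endomorphisms of nonzero trace, so they do not map to any pre-Tannakian category.

### New results

Throughout, $k$ is an arbitrary field, and $f$ is a function from the positive integers to $[1,\infty)$.

**Theorem A.** *For every $f$ there is a semisimple pre-Tannakian category over $k$, generated by a simple object $Y$, such that $\varphi_Y(n)\ge f(n)$ for all $n\ge2$.*

This answers the question. One can then ask which growth rates occur. Tensor product is exact, and a tensor product of nonzero objects is nonzero. So the profile of a nonzero object is *supermultiplicative*: $\varphi(a+b)\ge\varphi(a)\varphi(b)$.

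Write $f\preceq g$ if there is an integer $C\ge 1$ with $f(n)\le g(Cn)$ for all $n$. Call $f$ and $g$ *equivalent* if $f\preceq g\preceq f$.

**Theorem B.** *If $f$ is supermultiplicative, there is a semisimple pre-Tannakian category over $k$ with a generator $X$ such that*
$$f(n)\le\varphi_X(n)\le(2n+1)^{10n^2}f(8n)\qquad(n\ge1).$$
*Consequently, a function $f\succeq n^{n^2}$ is equivalent to a profile if and only if it is equivalent to a supermultiplicative function.*

For example, the pairwise inequivalent functions $\exp(n^\alpha)$, for real $\alpha>2$, all occur. We do not classify the growth rates that fail to dominate $n^{n^2}$. For very fast functions no rescaling is needed.

**Theorem C.** *Suppose that $f(n)\to\infty$ and that $f(n+1)\ge f(n)^7$ for all large $n$. Then there is a semisimple pre-Tannakian category over $k$ with a generator $X$ such that, for all large $n$,*
$$f(n)\le\varphi_X(n)<f(n)+2\prod_{i=1}^{2n}i!.$$
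*In particular, $\varphi_X(n)/f(n)\to1$.*

Coulembier, Etingof and Ostrik [CEO, §4.3] remark that they know no finitely generated pre-Tannakian category with a tensor subcategory that is not finitely generated. We obtain one.

**Theorem D.** *There is a semisimple pre-Tannakian category over $k$, generated by one object, with a tensor subcategory that is not finitely generated.*

### Method and credits

Oligomorphic groups with arbitrarily fast orbit growth are classical [Ca]. The difficulty is to find such groups carrying a suitable measure. We use an infinite tower of ordered ultrametric spaces in which the points of each space serve as distances in the preceding one. In an ultrametric space, $n$ points determine at most $n-1$ distances. So $n$ points of the first space see only the first $n$ levels, and we may insert any finite amount of data at each level. The main new step is Theorem 3.3: the tower carries a measure in which every orbit has measure $\pm1$.

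The passage from measures to categories, and the trace argument modulo $p$ in §4, are due to Harman and Snowden [HS]. Passing from an increasing tuple to its consecutive distances is the device of the Erdős–Hajnal stepping-up lemma. Homogeneous ultrametric spaces with a variable distance set are studied in [BKKM], and related ordered structures of high arity appear in [HMMNT]. I cite [K2] and [HMMNT] from memory, and no proof depends on them. The only substantial outside input is a group of standard facts about separable algebras, stated in §4.

## 2. The tower

### Construction

For a totally ordered set $L$, let $W(L)$ be the set of finitely supported functions $L\to\mathbf Q$. For $x\ne y$ in $W(L)$, let $d(x,y)$ be the largest $l\in L$ with $x(l)\ne y(l)$. Declare $x<y$ if $x(l)<y(l)$ for this $l$. This is a total order, and
$$d(x,z)=\max\{d(x,y),d(y,z)\}\qquad\text{whenever }x<y<z. \tag{1}$$
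An order embedding $L\subset L'$ gives, by extension by zero, an embedding $W(L)\subset W(L')$ preserving $<$ and $d$.

Fix a sequence $m=(m_1,m_2,\dots)$ of nonnegative integers, and put $q_j=2m_j+1$. If $m_j=0$, let $R_j=\varnothing$. Otherwise let $R_j$ be a copy of $\mathbf Q_{\ge0}$ in which the points $0,1,\dots,m_j-1$ are *marked*.

Write $+$ for the ordered sum, in which the first summand lies below the second. Define
$$\Omega_j^{(0)}=\varnothing,\qquad \Omega_j^{(r+1)}=W\big(\Omega_{j+1}^{(r)}+R_{j+1}\big).$$
By induction on $r$, extension by zero gives embeddings $\Omega_j^{(r)}\subset\Omega_j^{(r+1)}$. Let $\Omega_j$ be the direct limit. Since supports are finite, we obtain nonempty countable ordered sets satisfying
$$L_j:=\Omega_j+R_j,\qquad \Omega_j=W(L_{j+1})\qquad(j\ge1).$$

Let $M$ be the disjoint union of the $L_j$. Elements of $L_j$ have *level* $j$. Let $P\subset M$ be the set of marked points. Let $G$ be the group of permutations of $M$ that preserve each $\Omega_j$, each $R_j$ and the order on each $L_j$, commute with $d$, and fix $P$ pointwise.

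### Closed sets and cells

For $A\subset M$, write $A_j=A\cap\Omega_j$, and let $G_A$ be the pointwise stabilizer of $A$. Call $A$ *closed* if it is finite, disjoint from $P$, and $d(x,y)\in A\cup P$ for all $j$ and all distinct $x,y\in A_j$.

By (1), $r\ge1$ points of $\Omega_j$ determine at most $r-1$ distances. So repeatedly adjoining distances to a finite set terminates. Hence the unmarked entries of any finite set or tuple $x$ lie in a smallest closed set $\langle x\rangle$. The pointwise stabilizer of $x$ is $G_{\langle x\rangle}$.

If $A\subset B$ are closed, we can pass from $A$ to $B$ through closed sets by adding one point at a time: add the points of highest level first.

An *isomorphism* of closed sets is a bijection whose extension by the identity on $P$ preserves the $\Omega_j$, the $R_j$, the orders and $d$.

For $a\in\Omega_j$, $l\in L_{j+1}$ and $J\subset\mathbf Q$, put
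$$K(a,l)=\{x\in\Omega_j: x(l')=a(l')\text{ for all }l'>l\},\qquad D(a,l,J)=\{x\in K(a,l):x(l)\in J\}.$$
A *gap* of a finite subset $F$ of an ordered set is a nonempty open interval between consecutive elements of $F\cup\{\pm\infty\}$. The *cells* over a closed set $A$ are the following nonempty sets:

- **(a)** the gaps of $(A\cup P)\cap R_j$ in $R_j$;
- **(b)** the set $\Omega_j$, when $A_j=\varnothing$;
- **(c)** the sets $D(a,l,J)$, where $a\in A_j$, $l\in(A\cup P)\cap L_{j+1}$, and $J$ is a gap in $\mathbf Q$ of $\{b(l):b\in A_j\cap K(a,l)\}$.

**Lemma 2.1.** *Let $A$ be closed.*

1. *A point $x\notin A\cup P$ lies in a cell over $A$ if and only if $A\cup\{x\}$ is closed.*
2. *Every isomorphism of closed sets extends to an element of $G$.*
3. *Every cell over $A$ is a $G_A$-orbit.*

*Proof.* A point $x\in\Omega_j$ lies in a cell $D(a,l,J)$ of type (c) exactly when, for every $b\in A_j\cap K(a,l)$, we have $d(x,b)=l$ and $x$ lies on the side of $b$ prescribed by $J$. For such $x$, and for $b\in A_j\setminus K(a,l)$, we have $d(x,b)=d(a,b)$, and $x<b$ if and only if $a<b$. Thus $A\cup\{x\}$ is closed, and the cell consists of all points having the same relations to $A\cup P$ as $x$. The same statements are clear for cells of types (a) and (b).

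Conversely, suppose that $A\cup\{x\}$ is closed. If $x$ lies in no cell of type (a) or (b), then $x\in\Omega_j$ with $A_j\ne\varnothing$. Choose $a\in A_j$ minimizing $l=d(a,x)$. Then $l\in A\cup P$, and minimality gives $x(l)\ne b(l)$ for all $b\in A_j\cap K(a,l)$. So $x$ lies in a cell of type (c). This proves part 1.

An isomorphism $\sigma:A\to A'$ maps $A_j\cap K(a,l)$ onto $A'_j\cap K(\sigma a,\sigma l)$. It preserves the relative order of the values $b(l)$, since for $b,b'\in K(a,l)$ the inequality $b(l)<b'(l)$ means that $b<b'$ and $d(b,b')=l$. Thus $\sigma$ matches the cells over $A$ with those over $A'$. By the first paragraph, it extends by $x\mapsto x'$ whenever $x$ and $x'$ lie in matching cells. Cells are nonempty and $M$ is countable, so back-and-forth proves part 2.

Part 3 follows from part 2 and the first paragraph. ∎

### Counting orbits

Let $N(n)$ be the number of $G$-orbits on $L_1^n$, and put
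$$U(n)=\max_{1\le j\le n}q_j^{\,n-j+1}.$$

**Proposition 2.2.** *Let $n\ge1$.*

1. *We have $U(n)\le N(n)\le(n+1)^{2n^2}U(n)$.*
2. *The number $N(n)$ depends only on $m_1,\dots,m_n$. Increasing $m_n$ by one increases $N(n)$ by $2\prod_{i=1}^n i!$.*

*Proof.* Let $N_j(n)$ be the number of orbits on $L_j^n$, so that $N_j(0)=1$. Consider $x_1<\dots<x_t$ in $L_j$, with exactly the first $s$ entries in $\Omega_j$. By (1) and Lemma 2.1, the orbit of this tuple determines, and is determined by, the following data:

- the number $s$;
- the positions of $x_{s+1},\dots,x_t$ relative to the marked points;
- if $s\ge1$, the orbit of $(d(x_1,x_2),\dots,d(x_{s-1},x_s))$ in $L_{j+1}^{s-1}$.

Every tuple $(l_1,\dots,l_{s-1})$ occurs as a tuple of distances: obtain $x_{i+1}$ from $x_i$ by adding the indicator function of $l_i$.

Let $r_j(u)$ count the possible positions of an increasing $u$-tuple in $R_j$. It depends only on $m_j$ and $u$, and satisfies $r_j(0)=1$, $r_j(1)=2m_j$ and $r_j(u)\le q_j^u$. Let $\operatorname{Sur}(n,t)$ count surjections from an $n$-set to a $t$-set. Then
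$$N_j(n)=\sum_{t=1}^n\operatorname{Sur}(n,t)\Big(r_j(t)+\sum_{s=1}^t r_j(t-s)\,N_{j+1}(s-1)\Big). \tag{2}$$

In particular, $N_j(1)=q_j$. By induction, $N_j(n)$ is finite and depends only on $m_j,\dots,m_{j+n-1}$. For $n\ge2$, the last of these enters only through the term $n!\,N_{j+1}(n-1)$. This proves part 2.

We have $N_j(n)\ge N_{j+1}(n-1)$ by (2), and $N_j(n)\ge N_j(1)^n=q_j^n$. These give the lower bound in part 1.

For the upper bound, put $U_j(n)=\max_{0\le i\le n}q_{j+i}^{\,n-i}$, so that $U_1(n)=U(n)$. We prove $N_j(n)\le(n+1)^{2n^2}U_j(n)$ by induction on $n$, the case $n=0$ being trivial. For $1\le s\le t\le n$ there is an $i$ with $1\le i\le s$ such that
$$q_j^{t-s}\,U_{j+1}(s-1)=q_j^{t-s}q_{j+i}^{s-i}\le\max(q_j,q_{j+i})^{t-i}\le U_j(n).$$
So each of the at most $n+1$ terms in the parentheses in (2) is at most $n^{2(n-1)^2}U_j(n)$. Since $\sum_t\operatorname{Sur}(n,t)\le n^n$, we get
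$$N_j(n)\le n^n(n+1)\,n^{2(n-1)^2}U_j(n)\le(n+1)^{2n^2}U_j(n).\qquad∎$$

The map $d$ sends the increasing pairs in $\Omega_j$ onto $L_{j+1}$. Hence every finite product of the $L_j$ is an equivariant image of a $G$-stable subset of some $L_1^n$. So $G$ has finitely many orbits on every such product. The same holds for $G_A$ with $A$ closed, as one sees by appending the elements of $A$ as extra coordinates.

## 3. The measure

For a closed set $A$, define
$$\varepsilon(A)=(-1)^{\#\{j\,:\,A_j\ne\varnothing\}\;+\;\sum_j|A\cap R_j|}.$$
An *$A$-set* is a $G_A$-stable subset of a finite product of the $L_j$. The empty product, a single point, is allowed. For an $A$-set $S$, put
$$\mu_A(S)=\sum_{x\in G_A\backslash S}\varepsilon(A)\,\varepsilon(\langle A,x\rangle)\in\mathbf Z,$$
where the sum runs over orbit representatives. Our aim is to show that this number does not depend on $A$. The following properties come directly from the definition.

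**(M1)** The function $\mu_A$ is additive, and $\mu_{gA}(gS)=\mu_A(S)$ for $g\in G$. A single tuple with entries in $A\cup P$ has measure $1$.

**(M2)** If $\theta:S\to S'$ is a $G_A$-equivariant bijection with $\langle A,\theta(x)\rangle=\langle A,x\rangle$ for all $x$, then $\mu_A(S)=\mu_A(S')$. This applies to permuting or repeating coordinates.

**(M3)** Let $T,T'$ be products of the $L_j$, and let $S\subset T\times T'$ be an $A$-set with fibres $S_t\subset T'$. Then
$$\mu_A(S)=\sum_{t\in G_A\backslash T}\mu_A(G_At)\,\mu_{\langle A,t\rangle}(S_t).$$
Indeed, the stabilizer of $t$ in $G_A$ is $G_{\langle A,t\rangle}$, and $\varepsilon(\langle A,t\rangle)^2=1$.

**(M4)** Cells over $A$ of types (a) and (b) have $\mu_A=-1$. Cells of type (c) have $\mu_A=+1$.

When working in $\Omega_j$, we abbreviate $L_{j+1}$ to $L$. For $a\in\Omega_j$ and an initial segment $I\subset L$, define the half-balls
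$$H^+(a,I)=\{x\in\Omega_j:x>a,\ d(a,x)\in I\},\qquad H^-(a,I)=\{x\in\Omega_j:x<a,\ d(a,x)\in I\}.$$
Let $a<b$ in $\Omega_j$, and put $e=d(a,b)$. Sorting the points of the interval $(a,b)$ by their value at $e$ gives
$$(a,b)=H^+(a,L_{<e})\ \sqcup\ D\big(a,e,(a(e),b(e))\big)\ \sqcup\ H^-(b,L_{<e}). \tag{3}$$

**Lemma 3.1.** *Let $A$ be closed and let $j\ge 1$.*

1. *For $a<b$ in $A_j\cup\{\pm\infty\}$, the interval $(a,b)\subset\Omega_j$ has $\mu_A=-1$.*
2. *For $a<b$ in $((A\cup P)\cap L_j)\cup\{\pm\infty\}$, the interval $(a,b)\subset L_j$ has $\mu_A=-1$.*
3. *If $a\in A_j$ and $I\subset L_{j+1}$ is a $G_A$-stable initial segment, then $\mu_A(H^\pm(a,I))=\mu_A(I)$.*

*Proof.* *Step 1: part 3 when the half-ball is disjoint from $A$.* We treat $H^+$; the other case is symmetric. By (M2), we may replace the half-ball by its image under $x\mapsto(d(a,x),x)$. The fibre over $l\in I$ is $D(a,l,(a(l),\infty))$. It contains no point of $A$, and $\langle A,l\rangle\cap\Omega_j=A_j$. It is therefore a cell of type (c) over $\langle A,l\rangle$. Now (M3) and (M4) give $\mu_A(H^+(a,I))=\mu_A(I)$.

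*Step 2: part 1 at level $j$ implies part 2 at level $j$.* An interval as in part 2 is a disjoint union of $r$ points of $A\cup P$ and $r+1$ gaps, for some $r$. If $R_j$ is nonempty, its least point is marked. So each gap is either an interval as in part 1 or a cell of type (a). The total measure is $r-(r+1)=-1$.

*Step 3: part 1.* If $A_j=\varnothing$, this is (M4). That covers all large $j$, so we may use descending induction. Assume that $A_j\ne\varnothing$ and that part 2 holds at level $j+1$. By the count in Step 2, it suffices to treat the gaps of $A_j$ in $\Omega_j$.

An unbounded gap has the form $H^\pm(a,L)$. By Step 1 its measure is $\mu_A(L)=-1$. For a bounded gap, use (3). By Step 1 the two outer pieces each have measure $\mu_A(L_{<e})=-1$. The middle piece is a cell of type (c). The total is $-1+1-1=-1$.

*Step 4: part 3 in general.* Suppose that $H^+(a,I)$ meets $A$, and let $b$ be the largest point of the intersection. By (1),
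$$H^+(a,I)=(a,b)\sqcup\{b\}\sqcup H^+(b,I).$$
The last piece is disjoint from $A$. So the measure is $-1+1+\mu_A(I)$. The case of $H^-$ is symmetric. ∎

**Lemma 3.2.** *If $A\subset B$ are closed and $D$ is a cell over $A$, then $\mu_B(D)=\mu_A(D)$.*

*Proof.* For types (a) and (b), apply parts 2 and 1 of Lemma 3.1 to $B$.

Let $D=D(a,l,J)$ be of type (c). For every $c\in B_j$, Lemma 3.1 gives
$$\mu_B(H^\pm(c,L_{<l}))=-1,\qquad\mu_B(H^\pm(c,L_{\le l}))=0.$$
After changing $a$ within $A_j\cap K(a,l)$, we may assume that $J$ is $(a(l),\infty)$, or $(-\infty,a(l))$, or $(a(l),b(l))$ with $b\in A_j\cap K(a,l)$.

In the first two cases, $D=H^\pm(a,L_{\le l})\setminus H^\pm(a,L_{<l})$, so $\mu_B(D)=1$. In the third case, (3) gives $-1=-1+\mu_B(D)-1$, so again $\mu_B(D)=1$. ∎

**Theorem 3.3.** *If $A\subset B$ are closed and $S$ is an $A$-set, then $\mu_B(S)=\mu_A(S)$.*

*Proof.* We may assume that $S=G_Ax$. Put $C=\langle A,x\rangle$. List $C\setminus A$ as $y=(y_1,\dots,y_r)$ so that each $A\cup\{y_1,\dots,y_i\}$ is closed.

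The tuples $x$ and $y$ have the same stabilizer in $G_A$. The bijection $gx\mapsto gy$, for $g\in G_A$, satisfies the hypothesis of (M2) over both $A$ and $B$. So we may assume that $S=G_Ay$. We must show that $\mu_B(S)=\varepsilon(A)\varepsilon(C)$.

We use induction on $r$, for all $A$ and $B$ at once. The case $r=0$ is trivial. For $r\ge1$, the orbit $D=G_Ay_1$ is a cell, by Lemma 2.1. Let $t=gy_1$ with $g\in G_A$. The fibre $S_t$ is the $G_{A\cup\{t\}}$-orbit of $(gy_2,\dots,gy_r)$. By induction,
$$\mu_{\langle B,t\rangle}(S_t)=\mu_{A\cup\{t\}}(S_t)=\varepsilon(A\cup\{y_1\})\,\varepsilon(C),$$
which does not depend on $t\in D$. By Lemma 3.2, $\mu_B(D)=\varepsilon(A)\varepsilon(A\cup\{y_1\})$. Now (M3) gives
$$\mu_B(S)=\mu_B(D)\,\varepsilon(A\cup\{y_1\})\,\varepsilon(C)=\varepsilon(A)\varepsilon(C).\qquad∎$$

Any two closed sets lie in a third. So $\mu(S):=\mu_A(S)$ is independent of the closed set $A$ for which $S$ is an $A$-set.

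Let $h$ be a $G_A$-invariant function on an $A$-set $S$, with values in a commutative ring. It takes finitely many values, and we define
$$\int_S h=\sum_c c\,\mu(h^{-1}(c)).$$
This integral is linear, and invariant under $G$ and under permutations of coordinates. By (M3) it satisfies Fubini's theorem. Points have measure $1$, and **every $G_A$-orbit has measure $\pm1$**.

## 4. The categories

We now apply the construction of [HS]. By a *$G$-set* we mean a finite disjoint union of $G$-stable subsets of finite products of the $L_j$. Integration extends additively to these.

For a commutative ring $\Lambda$, define a category $\mathcal P_\Lambda$ with one object $[S]$ for each $G$-set $S$. A morphism $[S]\to[T]$ is a $G$-invariant function $T\times S\to\Lambda$. Composition is
$$(uv)(s'',s)=\int u(s'',s')\,v(s',s)\,ds'.$$
It is associative by Fubini's theorem, and the indicator function of the diagonal is the identity.

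Disjoint union gives direct sums. Cartesian product of sets, together with the product of functions, gives a symmetric monoidal structure, again by Fubini's theorem. Each $[S]$ is self-dual, with evaluation and coevaluation given by the indicator function of the diagonal. The dual of a morphism is its transpose, and the categorical trace is $\operatorname{tr}(u)=\int_Su(s,s)\,ds$.

The indicator functions of orbits form a basis of each Hom module. In particular, putting $E_S=\operatorname{End}_{\mathcal P_{\mathbf Z}}([S])$, we have $\operatorname{End}_{\mathcal P_\Lambda}([S])=E_S\otimes\Lambda$.

We use the following standard fact.

> **Fact.** Let $E$ be a ring that is free of finite rank over $\mathbf Z$. If $E\otimes\mathbf F_p$ is semisimple for every prime $p$, then $E$ is a finite product of matrix rings over $\mathbf Z$.

Indeed, each $E\otimes\mathbf F_p$ is separable because $\mathbf F_p$ is perfect, so $E$ is separable over $\mathbf Z$ [DI, Ch. II, §7]. Hence $E$ is Azumaya over its centre, and the centre is separable over $\mathbf Z$ [DI, Ch. II, §3]. The centre is thus finite étale over $\mathbf Z$, so it equals $\mathbf Z^r$ by Minkowski's theorem. Finally $\operatorname{Br}(\mathbf Z)=0$, so every Azumaya algebra over $\mathbf Z$ is a matrix ring.

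**Proposition 4.1.** *For every $G$-set $S$, the ring $E_S$ is a finite product of matrix rings over $\mathbf Z$.*

*Proof.* Let $p$ be prime and let $u\in E_S\otimes\mathbf F_p$. Then
$$\operatorname{tr}(u^p)=\int_{S^p}u(s_1,s_2)u(s_2,s_3)\cdots u(s_p,s_1).$$
Cyclic shifts preserve the integrand and the measure, and they act freely off the diagonal copy of $S$.

The set $S$ has a $G$-invariant total order: order its pieces, and use the lexicographic order on each. The nonconstant tuples that are lexicographically least among their shifts form a $G$-stable fundamental domain for the complement of the diagonal. So this complement contributes a multiple of $p$, and
$$\operatorname{tr}(u^p)=\int_Su(s,s)^p\,ds=\operatorname{tr}(u).$$
Iterating, we see that nilpotent elements have trace $0$.

The form $\operatorname{tr}(uv)=\int_{S\times S}u(s,t)v(t,s)$ pairs the indicator of an orbit with the indicator of its transpose to give $\pm1$. All other pairings of orbit indicators vanish. So the form is nondegenerate over $\mathbf F_p$.

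If $u$ lies in the radical of $E_S\otimes\mathbf F_p$, then $uv$ is nilpotent for every $v$, and hence $u=0$. Thus $E_S\otimes\mathbf F_p$ is semisimple, and the Fact applies. ∎

Let $\mathcal C(m)$ be the idempotent completion of $\mathcal P_k$, and put $X=[L_1]$.

**Theorem 4.2.** *The category $\mathcal C(m)$ is semisimple and pre-Tannakian, and its simple objects have endomorphism ring $k$. It is generated by $X$. The profile $\varphi_X$ is independent of $k$ and satisfies*
$$N(n)\le\varphi_X(n)\le N(2n)\le\varphi_X(n)^2. \tag{4}$$

*Proof.* Every endomorphism algebra in $\mathcal C(m)$ has the form $e(E_S\otimes k)e$ with $e$ idempotent. By Proposition 4.1 it is a product of matrix algebras over $k$. So every object is a finite sum of objects with endomorphism ring $k$.

For two such objects $Z$ and $Z'$, the algebra $\operatorname{End}(Z\oplus Z')$ is either $k\times k$ or $\mathrm M_2(k)$. Thus either there are no nonzero maps between them, or they are isomorphic. It follows that $\mathcal C(m)$ is semisimple abelian, with these objects as its simple objects. Rigidity passes to summands, and $\operatorname{End}(\mathbf 1)=k$.

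Each $[S]$ is the sum of the objects $[O]$ for the orbits $O\subset S$. By the end of §2, there is an equivariant surjection $\pi:O'\to O$ from an orbit $O'$ in some $L_1^n$. The graph of $\pi$ and its transpose give maps $[O]\to[O']\to[O]$. Their composite is multiplication by the measure of a fibre $\pi^{-1}(s)$. This fibre is a single $G_{\langle s\rangle}$-orbit, so its measure is $\pm1$. Hence $[O]$ is a summand of $X^{\otimes n}$, and $X$ generates.

Write $E_{L_1^n}=\prod_i\mathrm M_{d_i}(\mathbf Z)$. Over every field we have $\varphi_X(n)=\sum d_i$, while $N(2n)=\sum d_i^2$. This gives independence of $k$ and the last two inequalities in (4). The first inequality holds because each orbit in $L_1^n$ contributes a nonzero summand of $X^{\otimes n}$. ∎

## 5. Proofs of Theorems A, B and D

### Proof of Theorem A

Choose $m$ with $m_1=m_2=0$ and $q_{2n}\ge9^nf(n)^4$ for all $n\ge2$.

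By (2), $N(1)=1$ and $N(2)=3$. So $\operatorname{End}(X)=k^3$, and $X$ is a sum of three nonisomorphic simple objects, one of which is $\mathbf 1$. Transposition acts nontrivially on $\operatorname{End}(X)$, since it exchanges the orbits $x<y$ and $x>y$. It fixes the projector onto $\mathbf 1$, so it exchanges the other two primitive idempotents. Therefore
$$X\cong\mathbf 1\oplus Y\oplus Y^\vee$$
with $Y$ simple, and $Y$ generates $\mathcal C(m)$.

The object $X^{\otimes n}$ is a sum of $3^n$ objects $Y^{\otimes a}\otimes(Y^\vee)^{\otimes b}$ with $a+b\le n$. The length of each is at most the dimension of its endomorphism algebra. By duality, this dimension equals $\dim\operatorname{End}(Y^{\otimes(a+b)})$, which is at most $\varphi_Y(n)^2$. Hence $\varphi_X(n)\le3^n\varphi_Y(n)^2$.

For $n\ge2$, Proposition 2.2 and (4) now give
$$9^nf(n)^4\le q_{2n}\le N(2n)\le\varphi_X(n)^2\le9^n\varphi_Y(n)^4.\qquad∎$$

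### Proof of Theorem B

Since $f\ge1$ is supermultiplicative, it is nondecreasing. Choose $m$ so that $q_j$ is the least odd integer with $q_j\ge f(2j)^{1/j}$. Then $q_j\le3f(2j)^{1/j}$.

For the lower bound, take $j=\lceil n/2\rceil$. Then $n-j+1\ge j$, so
$$\varphi_X(n)\ge N(n)\ge q_j^{\,j}\ge f(2j)\ge f(n).$$

For the upper bound, let $j\le2n$ and $c=\lceil2n/j\rceil$. Then $cj\le4n$, so
$$q_j^{2n}\le9^nf(2j)^c\le9^nf(8n).$$
By Proposition 2.2 and (4),
$$\varphi_X(n)\le N(2n)\le(2n+1)^{8n^2}\,9^nf(8n)\le(2n+1)^{10n^2}f(8n).$$

Suppose in addition that $n^{n^2}\le f(Cn)$ for all $n$. Then $(2n+1)^{10n^2}\le(4n)^{16n^2}\le f(4Cn)$. Supermultiplicativity gives $\varphi_X(n)\le f((4C+8)n)$, so $\varphi_X$ is equivalent to $f$. The last assertion of the theorem follows, because $\preceq$ is transitive and profiles are supermultiplicative. ∎

### Proof of Theorem D

Take $m_j=1$ for all $j$, and put $Q_j=R_j\setminus\{0\}$. Let $\mathcal T\subset\mathcal C(m)$ be the tensor subcategory generated by all the $[Q_j]$.

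Suppose that $\mathcal T$ is finitely generated. Then it is generated by $[Q_1],\dots,[Q_{j-1}]$ for some $j$. So every simple object of $\mathcal T$ is a summand of some $[S]$, where $S$ is a finite product of sets $Q_i$ with $i<j$.

Finite subsets of $\bigcup_i Q_i$ are closed. By Lemma 2.1, the $G$-orbits on $Q_j\times S$ are therefore exactly the sets $Q_j\times O$, for $O$ an orbit on $S$. Hence
$$\dim\operatorname{Hom}([Q_j],[S])=\dim\operatorname{Hom}(\mathbf 1,[S]).$$
Since $\operatorname{Hom}(\mathbf 1,[Q_j])\ne0$ and $\dim\operatorname{End}([Q_j])=3$, we have $[Q_j]\cong\mathbf 1\oplus Z$ with $Z\ne0$. The displayed equality gives $\operatorname{Hom}(Z,[S])=0$ for every such $S$. This contradicts $Z\in\mathcal T$. ∎

## 6. Proof of Theorem C

Call $m$ *admissible* if $m_j=0$ for odd $j$ and $m_j\ge1$ for even $j$. All admissible sequences give the same set $M$, with the same orders and distances. Only the marked points differ. Write $\varphi_m$ and $N_m$ for $\varphi_X$ and $N$ in $\mathcal C(m)$.

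**Lemma 6.1.** *If $m$ and $m'$ are admissible and $m\le m'$ termwise, then*
$$0\le\varphi_{m'}(n)-\varphi_m(n)\le N_{m'}(2n)-N_m(2n).$$

*Proof.* Use primes for the objects attached to $m'$. Then $P\subset P'$ and $G'\subset G$.

We first compare the measures. Let $z\in L_1^a$, and let $S\subset L_1^b$ be a $\langle z\rangle$-set. Let $B$ be the set of points of $P'\setminus P$ of level at most $a+b$. It is closed for $m$.

A tuple $w$ of at most $a+b$ points of $L_1$ generates, under $d$, only points of level at most $a+b$. Hence
$$\langle B,w\rangle=B\sqcup\langle w\rangle',\qquad\varepsilon'(\langle w\rangle')=\varepsilon(B)\,\varepsilon(\langle B,w\rangle).$$
By Lemma 2.1 for $m'$, two such tuples lie in the same $G'$-orbit if and only if they lie in the same $G_B$-orbit. Apply these statements to $w=z$ and to $w=(z,x)$ with $x\in S$. They show that the sums defining $\mu'_{\langle z\rangle'}(S)$ and $\mu_{\langle B,z\rangle}(S)$ agree term by term. By Theorem 3.3, $\mu'(S)=\mu(S)$.

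Consequently, composing two $G$-invariant functions on $L_1^n\times L_1^n$ gives the same result for $\mu$ and for $\mu'$. So the algebra $E=\operatorname{End}(X^{\otimes n})$ for $m$ is a unital subalgebra of the corresponding algebra $E'$ for $m'$.

Write $1=e_1+\dots+e_h$ with the $e_i$ primitive orthogonal idempotents of $E$. Then $h=\varphi_m(n)$ and $\dim e_iEe_i=1$. In $E'$, each $e_i$ is a sum of at least one, and at most $\dim e_iE'e_i$, primitive orthogonal idempotents. Therefore
$$0\le\varphi_{m'}(n)-h\le\sum_i\big(\dim e_iE'e_i-\dim e_iEe_i\big)\le\dim E'-\dim E.\qquad∎$$

Put $\Delta_n=2\prod_{i=1}^{2n}i!$. Lemma 6.1, Proposition 2.2 and (4) have three consequences for admissible sequences.

- The value $\varphi_m(n)$ depends only on $m_2,m_4,\dots,m_{2n}$. To see this, compare two sequences that agree in these places with their termwise maximum.
- Increasing $m_{2n}$ by one increases $\varphi_m(n)$ by at most $\Delta_n$.
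- We have $\varphi_m(n)^2\ge q_{2n}$, so $\varphi_m(n)\to\infty$ as $m_{2n}\to\infty$.

Now let $f$ be as in Theorem C. After changing finitely many values, we may assume that $f(1)>1$ and that $f(n+1)\ge f(n)^7$ for all $n$. Then
$$f(n)\ge f(1)^{7^{n-1}}. \tag{5}$$

Choose $m_2,m_4,\dots$ successively, taking $m_{2n}\ge1$ minimal subject to $\varphi_m(n)\ge f(n)$. If $m_{2n}>1$, minimality gives
$$\varphi_m(n)<f(n)+\Delta_n\qquad\text{and}\qquad q_{2n}-2<f(n)^2.$$
If $m_{2n}=1$, then $q_{2n}=3$. In both cases $q_{2n}\le3f(n)^2$. It remains to show that $m_{2n}>1$ for all large $n$.

Suppose that $m_{2n}=1$. For $1\le i<n$, put $t=n-i$. Then
$$q_{2i}^{\,2n-2i+1}\le\big(3f(i)^2\big)^{2t+1}\le9^nf(n)^{(4t+2)/7^t}\le9^nf(n)^{6/7}.$$
Since $q_{2n}=3$ and $q_j=1$ for odd $j$, we get $U(2n)\le9^nf(n)^{6/7}$. Hence
$$f(n)\le\varphi_m(n)\le N_m(2n)\le(2n+1)^{10n^2}f(n)^{6/7}.$$
So $f(n)\le(2n+1)^{70n^2}$, which contradicts (5) for large $n$.

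Thus $f(n)\le\varphi_m(n)<f(n)+\Delta_n$ for all large $n$. Finally, $\log\Delta_n=O(n^2\log n)$, so (5) gives $\Delta_n/f(n)\to0$. ∎
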